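\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\Tc{\mathcal{T}}
\def\Rc{\mathcal{R}}
\def\Hc{\mathcal{H}}
\def\dvr{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\eps{\epsilon}
\def\vp{\varphi}
\def\La{\Lambda}
\allowdisplaybreaks

\begin{document}

\title{Stable finite element methods based on pressure and shear potentials for three-dimensional elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop finite element methods for three-dimensional isotropic elastodynamics in which the pressure and shear potentials are approximated on unrelated meshes. Traction-free boundaries, mixed boundary conditions, and material interfaces are allowed. For a free boundary, a stable method of this type was known for homogeneous bodies in two dimensions. Our methods use a new mass form, which is a sum of two squares for every choice of the discrete spaces. They conserve an energy and are stable under a CFL condition that involves only the shear speed $c_S$ and the shear mesh. In the lowest order case the shear unknowns are eliminated vertex by vertex. On a shear mesh of size $h$, this leaves a sparse system with $O(h^{-2}+(c_S/c_P)^3h^{-3})$ unknowns, where $c_P$ is the pressure speed. We prove convergence without spatial regularity assumptions and, for smooth solutions and any degree $k$, an error bound of order $h^k+\tau^2$, where $\tau$ is the time step. The constants are independent of the Lam\'e coefficient $\lambda$.
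\end{abstract}

\section{Introduction}

In a homogeneous isotropic solid, the pressure and shear potentials satisfy two separate wave equations, which interact only at the boundary. In soft materials their speeds $c_P$ and $c_S$ are far apart. An explicit displacement method then needs a mesh size $h$ that resolves the shear waves and a time step of order $h/c_P$. It is therefore attractive to compute the two potentials on different meshes. Burel, Imperiale, and Joly \cite{BIJ} did this for a rigid boundary. The free boundary is much harder. Albella Mart\'inez, Imperiale, Joly, and Rodr\'iguez \cite{AIJR18} showed that the direct extension of the method is unstable, and proposed a mixed formulation for homogeneous bodies in two dimensions. They proved the stability of its discretization in \cite{AIJR21}, see also \cite{Albella}. Potentials have also been used in a virtual element method for planar time-harmonic problems \cite{FFS} and in boundary integral methods \cite{FMS,DT}. To our knowledge, two questions have remained open: the construction of a stable finite element method in the potentials for a three-dimensional body with a free boundary, and the convergence of such a method, even in two dimensions.

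In this paper we settle both questions, for piecewise homogeneous polyhedral bodies with traction-free or mixed boundary conditions. The difficulty is that the strain energy differs from the natural $L^2$ energy of the potentials by a boundary term that has no sign. We avoid discretizing this term. To a pair of potentials we associate a static displacement in an auxiliary space. The mass form is the strain energy of this displacement, plus the squared distance between its potentials and the given ones. It is positive definite for all choices of the three discrete spaces, so no inf-sup condition between them is needed. Its consistency error depends only on the \emph{trace} of the auxiliary approximation error on the boundary and the interfaces. As a result, the auxiliary space does not have to resolve the waves inside the body, and $O(h^{-2})$ unknowns suffice.

We perform a fully discrete stability and error analysis. The time step is of order $h/c_S$ for all values of $c_P$. Such time steps are available for the semi-implicit displacement methods in \cite{CI,Kadapa}, at the cost of solving a pressure problem on the whole fine mesh in each step. In our lowest order method, the system to be solved has $O(h^{-2}+(c_S/c_P)^3h^{-3})$ unknowns instead of $O(h^{-3})$. The main technical result is a trace error estimate for the Lam\'e system on boundary concentrated meshes. It is uniform in $\lambda$ and does not require elliptic regularity of the domain.

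Several tools come from earlier work. The splitting of a displacement into a clamped part and a static extension of its trace is classical in substructuring \cite{CB}, and harmonic fields are used for a related purpose in \cite{GP} and \cite{AIJR18}. The implicit pressure term in our time stepping is similar to the penalization in \cite{CI}. The local elimination by vertex quadrature is that of the multipoint flux and stress methods \cite{WY,YY}, see \cite{LW} for edge elements. Boundary concentrated meshes are studied in \cite{KM}, and the grading we use appears in \cite{PW}. Our interior estimate follows the strategy of Nitsche and Schatz \cite{NS}.

The rest of the paper is organized as follows. Section 2 presents the model problem and the finite element spaces. The method, its stability, and its reduction to a small system are given in Section 3. Section 4 contains the approximation results on boundary concentrated meshes. The error estimates are proved in Section 5.

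\section{The model problem and its finite element approximation}

Let $\Om\subset\R^3$ be a bounded connected Lipschitz polyhedron, partitioned into finitely many connected Lipschitz polyhedra $\Om_i$, and let $\Sigma=\bigcup_i\partial\Om_i$. The density $\rho>0$ and the Lam\'e coefficients $\mu>0$ and $\lambda\ge0$ are constant on each $\Om_i$. We set
\[
c_P^2=(\lambda+2\mu)/\rho,\qquad c_S^2=\mu/\rho,\qquad \kappa=c_P/c_S .
\]
The body is clamped on a union of faces $\Gamma_D\subset\partial\Om$, which may be empty, and is traction-free on the rest of the boundary.

The $L^2(S)$ inner product and norm are denoted by $(\cdot,\cdot)_S$ and $\|\cdot\|_S$, and the $H^j(S)$ norm and seminorm by $\|\cdot\|_{j,S}$ and $|\cdot|_{j,S}$. We omit $S$ if $S=\Om$. Derivatives of the potentials, and Sobolev norms of order two or higher, are taken separately in each $\Om_i$. The constant $C$ may depend on the geometry, $\rho$, $\mu$, the final time $T$, the polynomial degrees, the shape regularity, and the constants in the assumptions below. It is independent of the mesh sizes, the time step, and $\lambda$.

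Let $H^1_D=\{w\in H^1(\Om,\R^3):w=0\text{ on }\Gamma_D\}$, let $\eps(w)$ be the symmetric gradient, and let
\[
a(v,w)=(2\mu\,\eps(v),\eps(w))+(\lambda\dvr v,\dvr w),\qquad \|v\|_a^2=a(v,v).
\]
The displacement $u(t)\in H^1_D$ satisfies
\begin{equation}\label{weak}
(\rho u_{tt},w)+a(u,w)=(f,w)\quad\forall w\in H^1_D,\qquad u(0)=u_0,\quad u_t(0)=v_0 .
\end{equation}
This includes the traction-free condition and the transmission conditions on the interfaces.

Let $\Rc$ be the space of rigid motions in $H^1_D$, so that $\Rc=\{0\}$ unless $\Gamma_D=\emptyset$. Define
\[
V=\{w\in H^1_D:(w,r)_{\partial\Om}=0\ \ \forall r\in\Rc\},\qquad V_0=\{w\in H^1_D:w=0\text{ on }\Sigma\}\subset V .
\]
We denote by $u^\circ$ the component of $u$ in $V$ in the decomposition $H^1_D=V\oplus\Rc$. By Korn's inequality, $\|w\|_1\le C\|w\|_a$ on $V$, and we equip $V$ with the norm $\|\cdot\|_a$. Let $\Hc$ be the $a$-orthogonal projection in $V$ onto the orthogonal complement of $V_0$. Thus $\Hc w$ is the static extension of $w|_\Sigma$ into the subdomains.

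For a vector field $w$ and a pair $\chi=(\chi_P,\chi_S)$ of a scalar and a vector field, define
\[
Dw=(\dvr w,\curl w),\qquad G\chi=\nabla\chi_P-\curl\chi_S,\qquad \La\chi=((\lambda+2\mu)\chi_P,\ \mu\chi_S).
\]
The Lam\'e operator in each $\Om_i$ is $G\La D$. The space of potentials is
\[
X=\{\chi\in L^2(\Om,\R\times\R^3):G\chi\in L^2(\Om,\R^3),\ (G\chi,r)=0\ \ \forall r\in\Rc\},
\]
with $\|\chi\|_\La^2=(\La^{-1}\chi,\chi)$ and $\|\chi\|_X^2=\|\chi\|_\La^2+\|G\chi\|^2$. Korn's inequality gives
\begin{equation}\label{korn}
\|\La Dw\|_\La\le C\|w\|_a\quad\forall w\in V .
\end{equation}
Integration by parts for $w\in C_c^\infty(\Om_i,\R^3)$ and a density argument give, for all $w\in V_0$, $\chi\in X$, and $z\in H^1_D$,
\begin{equation}\label{green}
(w,G\chi)+(Dw,\chi)=0,\qquad a(w,z)=(\La Dw,Dz).
\end{equation}

The pressure and shear potentials of the solution are
\[
\vp=(\vp_P,\vp_S)=\La Du^\circ=((\lambda+2\mu)\dvr u,\ \mu\curl u^\circ).
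\]
We assume throughout that
\begin{equation}\label{time-reg}
M_u:=\|u\|_{W^{4,1}(0,T;L^2)}+\|u^\circ\|_{W^{2,1}(0,T;V)}+\|f\|_{W^{2,1}(0,T;L^2)}<\infty .
\end{equation}
This is a condition on the regularity in time. For example, let the body start from rest, and let $f$ be smooth in time with values in $L^2$ and vanish near $t=0$. Then the energy estimates for the time derivatives of \eqref{weak} bound $M_u$ independently of $\lambda$. It follows from \eqref{weak} and \eqref{green} that
\begin{equation}\label{exact}
\rho u_{tt}=G\vp+f,\qquad a(u^\circ,w)=-(G\vp,w)\quad\forall w\in H^1_D .
\end{equation}
In particular, $\vp(t)\in X$ and $\|\vp\|_{W^{2,1}(0,T;X)}\le CM_u$. Taking the divergence of the first equation, we obtain
\begin{equation}\label{pwave}
c_P^{-2}\partial_t^2\vp_P=\Delta\vp_P+\dvr f\quad\text{in each }\Om_i .
\end{equation}

\subsection{Finite element spaces}

We use three unrelated shape-regular tetrahedral meshes $\Tc^S$, $\Tc^P$, and $\Tc^Y$, all fitted to the subdomains. The first two need to be conforming only within each $\Om_i$. The third is conforming in $\Om$ and fitted to $\Gamma_D$. Fix $k\ge1$ and $m\ge\max(3,k+1)$, and define the following spaces.
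\begin{itemize}
\item $N_h$ consists of the vector polynomials of degree $k$ on $\Tc^S$ that are tangentially continuous within each $\Om_i$. This is the N\'ed\'elec space of the second kind \cite{Nedelec}.
\item $P_h$ consists of the polynomials of degree $2k$ on $\Tc^P$ that are continuous within each $\Om_i$.
\item $W_h$ consists of the continuous vector polynomials of degree $m$ on the barycentric refinement of $\Tc^Y$, and $Q_h$ of the discontinuous polynomials of degree $m-1$ on the same refinement.
\end{itemize}
No boundary or interface conditions are imposed on $N_h$ and $P_h$. The discrete space of potentials and the auxiliary space are
\[
X_h=(P_h\times N_h)\cap X,\qquad Y_h=W_h\cap V .
\]
If $\Gamma_D\ne\emptyset$, then $X_h=P_h\times N_h$. Otherwise $X_h$ is defined by six linear constraints. We denote by $R_h$ the $a$-orthogonal projection of $V$ onto $Y_h$, and by $\Pi$ the $L^2$-projection onto $\nabla P_h$. Since $P_h$ is a product over the subdomains, $\Pi$ commutes with multiplication by $\rho^{-1}$.

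Let $h_K$ be the diameter of an element $K$, let $d_K=\operatorname{dist}(K,\Sigma)$, and let $0<h\le1$. The following assumptions are used for the convergence rates, but not for the stability.
\begin{enumerate}[label={\bf(A\arabic*)}]
\item\label{A1} $h_K\le Ch$ for $K\in\Tc^S$.
\item\label{A2} $h_K\le C\sqrt{h(h+d_K)}$ for $K\in\Tc^Y$.
\item\label{A3} $h_K\le C\min\{\sqrt{h(h+d_K)},\ \kappa|_K\,h\}$ for $K\in\Tc^P$.
\end{enumerate}

\subsection{A quadrature rule}

For $k=1$ we may integrate the shear mass term by the vertex quadrature rule
\[
(\psi,\psi')_{Q,K}=\frac{|K|}{4}\sum_{j=1}^4\psi(x_j)\cdot\psi'(x_j),
\]
where $x_j$ are the vertices of $K$. We record the effect of the quadrature in the form
\begin{equation}\label{ell}
\ell_h(\chi,\xi)=\sum_{K\in\Tc^S}\mu^{-1}\big((\chi_S,\xi_S)_{Q,K}-(\chi_S,\xi_S)_K\big).
\end{equation}
If exact integration is used, which is always the case for $k>1$, we set $\ell_h=0$. For linear $\psi$ we have $\|\psi\|_K^2=\frac{|K|}{20}\big(\sum_j|\psi(x_j)|^2+|\sum_j\psi(x_j)|^2\big)$, and therefore
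\begin{equation}\label{gap}
(\psi,\psi)_{Q,K}-\|\psi\|_K^2=\frac{|K|}{20}\sum_{i<j}|\psi(x_i)-\psi(x_j)|^2\le Ch_K^2\|\nabla\psi\|_K^2 .
\end{equation}
In particular, $\ell_h$ is positive semidefinite.

\section{The finite element method for the potentials}

For $\chi\in X$, let $z_\chi\in Y_h$ be the solution of
\begin{equation}\label{z}
a(z_\chi,w)=-(G\chi,w)\quad\forall w\in Y_h .
\end{equation}
We define the mass form
\begin{equation}\label{mass}
m_h(\chi,\xi)=a(z_\chi,z_\xi)+\big(\La^{-1}(\chi-\La Dz_\chi),\ \xi-\La Dz_\xi\big),\qquad |\chi|_h^2=m_h(\chi,\chi).
\end{equation}
Let $\tau=T/N$ and $t_n=n\tau$. For $\chi,\xi\in X_h$, let
\[
m_h^+(\chi,\xi)=m_h(\chi,\xi)+\ell_h(\chi,\xi)+\frac{\tau^2}{4}(\rho^{-1}\Pi G\chi,\Pi G\xi).
\]
On the time interval $(t_n,t_{n+1})$ we write $\partial g=(g^{n+1}-g^n)/\tau$ and $\bar g=(g^{n+1}+g^n)/2$, and we denote by $\langle g\rangle$ the mean value of a function of time.

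The method is: given $v_h^0=v_0$ and $\vp_h^0\in X_h$, find $\vp_h^{n+1}\in X_h$ and $v_h^{n+1}$, $0\le n<N$, such that
\begin{align}
v_h^{n+1/2}&=v_h^n+\frac{\tau}{2\rho}(G\vp_h^n+\langle f\rangle),\label{s1}\\
m_h^+(\partial\vp_h,\chi)&=-(v_h^{n+1/2},G\chi)\qquad\forall\chi\in X_h,\label{s2}\\
v_h^{n+1}&=v_h^{n+1/2}+\frac{\tau}{2\rho}(G\vp_h^{n+1}+\langle f\rangle).\label{s3}
\end{align}
The velocity does not need a mesh of its own. Indeed, $v_h^n=v_0+\rho^{-1}(G\Phi_h^n+\int_0^{t_n}f\,dt)$, where $\Phi_h^n\in X_h$ is the trapezoidal sum of $\vp_h^0,\dots,\vp_h^n$. In terms of $\Phi_h$, the method is a leapfrog scheme with stiffness form $(\rho^{-1}G\chi,G\xi)$. In this form the two potentials are coupled only by the terms $(\nabla\chi_P,\curl\xi_S)_{\Om_i}$, which reduce to integrals over $\partial\Om_i$.

\subsection{Stability and consistency}

\begin{lemma}\label{lem:mass}
For all $\chi\in X$, it holds that $C^{-1}\|\chi\|_\La\le|\chi|_h\le C\|\chi\|_X$.
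\end{lemma}

\begin{proof}
By \eqref{korn}, $\|\chi\|_\La\le\|\chi-\La Dz_\chi\|_\La+C\|z_\chi\|_a\le C|\chi|_h$. Taking $w=z_\chi$ in \eqref{z} gives $\|z_\chi\|_a\le C\|G\chi\|$, and the upper bound follows from \eqref{korn}.
\end{proof}

We require the following condition on the time step.
\begin{enumerate}[label={\bf(S\arabic*)}]
\item\label{S1} There exists $\gamma<1$ such that
\[
\frac{\tau^2}{4}(\rho^{-1}\curl\chi_S,\curl\chi_S)\le\gamma\big(|\chi|_h^2+\ell_h(\chi,\chi)\big)\quad\forall\chi\in X_h .
\]
\end{enumerate}
The next lemma shows that this is a CFL condition for the shear waves alone.

\begin{lemma}\label{lem:cfl}
Condition \ref{S1} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $k=1$, the vertex quadrature rule is used, and $c_S^2\tau^2\sum_{j=1}^4a_{K,j}^{-2}\le\frac45\gamma$ for all $K\in\Tc^S$, where $a_{K,j}$ are the heights of $K$.
\item $k\ge1$ and $c_S\tau\le c\,h_K$ for all $K\in\Tc^S$, where $c>0$ depends only on $k$, $\gamma$, and the shape regularity of $\Tc^S$.
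\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b_j$ be the barycentric coordinates of $K$, let $\psi_j=\chi_S(x_j)$, and let $\psi_0$ be the average of these four vectors. Then $\curl\chi_S=\sum_j\nabla b_j\times(\psi_j-\psi_0)$ and $|\nabla b_j|=a_{K,j}^{-1}$. Hence
\[
\|\curl\chi_S\|_K^2\le\frac{|K|}{4}\Big(\sum_ja_{K,j}^{-2}\Big)\sum_{i<j}|\psi_i-\psi_j|^2 ,
\]
and \ref{S1} follows from \eqref{gap}.

(b) Korn's inequality on $K$ gives a rigid motion $r$ with $\|\nabla(z_\chi-r)\|_K\le C\|\eps(z_\chi)\|_K$. Since $\curl r$ is constant, an inverse inequality gives
\[
h_K\|\curl\chi_S\|_K\le C\|\chi_S-\mu\curl r\|_K\le C\big(\|\chi_S-\mu\curl z_\chi\|_K+\mu\|\eps(z_\chi)\|_K\big).
\]
Here $C$ depends only on $k$ and the shape regularity. We square this bound, multiply by $\tau^2/(4\rho h_K^2)$, and sum over $K$. By \eqref{mass}, the right-hand side is at most $Cc^2|\chi|_h^2$.
\end{proof}

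Define $m_h^-(\chi,\xi)=m_h^+(\chi,\xi)-\frac{\tau^2}{4}(\rho^{-1}G\chi,G\xi)$, that is,
\begin{equation}\label{mminus}
m_h^-(\chi,\xi)=m_h(\chi,\xi)+\ell_h(\chi,\xi)-\frac{\tau^2}{4}(\rho^{-1}(I-\Pi)G\chi,G\xi).
\end{equation}

\begin{theorem}\label{thm:stab}
The method \eqref{s1}--\eqref{s3} has a unique solution. The energy $E^n=(\rho v_h^n,v_h^n)+m_h^-(\vp_h^n,\vp_h^n)$ is conserved if $f=0$. If \ref{S1} holds, then
\begin{equation}\label{equiv}
(1-\gamma)\big(|\chi|_h^2+\ell_h(\chi,\chi)\big)\le m_h^-(\chi,\chi)\le|\chi|_h^2+\ell_h(\chi,\chi)\quad\forall\chi\in X_h,
\end{equation}
and $\sqrt{E^n}\le\sqrt{E^0}+\int_0^{t_n}\|\rho^{-1/2}f\|\,dt$.
\end{theorem}

\begin{proof}
The form $m_h^+$ is positive definite by Lemma~\ref{lem:mass}, so the solution exists and is unique. Equations \eqref{s1} and \eqref{s3} give $\bar v_h=v_h^{n+1/2}+\frac{\tau^2}{4\rho}G\partial\vp_h$. Therefore
\begin{equation}\label{cn}
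\rho\,\partial v_h=G\bar\vp_h+\langle f\rangle,\qquad m_h^-(\partial\vp_h,\chi)+(\bar v_h,G\chi)=0\quad\forall\chi\in X_h .
\end{equation}
Testing with $\bar v_h$ and $\bar\vp_h$ gives $E^{n+1}-E^n=2\tau(\langle f\rangle,\bar v_h)$. Since $(I-\Pi)G\chi=-(I-\Pi)\curl\chi_S$, the bounds \eqref{equiv} follow from \eqref{mminus} and \ref{S1}. Then
\[
E^{n+1}-E^n\le\tau\|\rho^{-1/2}\langle f\rangle\|\big(\sqrt{E^{n+1}}+\sqrt{E^n}\big),
\]
which implies the last statement.
\end{proof}

We next compute the consistency error of the mass form. For $v\in V$, let
\begin{equation}\label{eh}
e_h(v)=\Hc(v-R_hv).
\end{equation}
This function is determined by the trace of $v-R_hv$ on $\Sigma$. For $e\in V$ and $\chi\in X$, let
\[
b_h(e,\chi)=(De,\chi-\La Dz_\chi)+a(e,z_\chi).
\]
By \eqref{korn} and \eqref{mass}, $|b_h(e,\chi)|\le C\|e\|_a|\chi|_h$.

\begin{lemma}\label{lem:cons}
Let $v\in V$ be such that $\psi=\La Dv\in X$ and $a(v,w)=-(G\psi,w)$ for all $w\in V$. Then
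\begin{equation}\label{cons}
m_h(\psi,\chi)+(v,G\chi)=(e_h(v),G\chi)+b_h(e_h(v),\chi)\quad\forall\chi\in X .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{z}, $z_\psi=R_hv$ and $a(R_hv,z_\chi)=-(R_hv,G\chi)$. Let $e=v-R_hv$. Then $\psi-\La Dz_\psi=\La De$ and $a(e,z_\chi)=0$, so \eqref{mass} gives
\[
m_h(\psi,\chi)+(v,G\chi)=(e,G\chi)+b_h(e,\chi).
\]
For $w\in V_0$, the two identities in \eqref{green} give
\[
(w,G\chi)+b_h(w,\chi)=\big[(w,G\chi)+(Dw,\chi)\big]+\big[a(w,z_\chi)-(\La Dw,Dz_\chi)\big]=0 .
\]
Since $e-\Hc e\in V_0$, we can replace $e$ by $\Hc e$.
\end{proof}

\subsection{Reduction to a small sparse system}

The matrix of $m_h^+$ is never formed. Let $P_h^*$ be the subspace of $P_h$ with zero mean on each $\Om_i$. Equation \eqref{s2} for $\delta=\partial\vp_h$ is equivalent to the following problem: find $(\delta,z,z^*,\eta)\in X_h\times Y_h\times Y_h\times P_h^*$ such that
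\begin{align}
(\La^{-1}\delta,\chi)+\ell_h(\delta,\chi)-(Dz,\chi)-\Big(z^*-\frac{\tau^2}{4\rho}\nabla\eta,G\chi\Big)&=-(v_h^{n+1/2},G\chi),&\chi&\in X_h,\label{sys1}\\
a(z,w)+(G\delta,w)&=0,&w&\in Y_h,\label{sys2}\\
a(z^*-z,w)+(\delta-\La Dz,Dw)&=0,&w&\in Y_h,\label{sys3}\\
(\nabla\eta-G\delta,\nabla q)&=0,&q&\in P_h^*.\label{sys4}
\end{align}
Indeed, \eqref{sys2} and \eqref{sys4} state that $z=z_\delta$ and $\nabla\eta=\Pi G\delta$. Taking $w=z_\chi$ in \eqref{sys3} and using \eqref{z}, we obtain
\[
m_h(\delta,\chi)=(\La^{-1}\delta-Dz,\chi)+a(z^*,z_\chi)=(\La^{-1}\delta-Dz,\chi)-(z^*,G\chi).
\]
If $\Gamma_D=\emptyset$, the constraints in $X_h$ and $Y_h$ are imposed by a fixed number of scalar multipliers.

Let $k=1$ and let the vertex quadrature rule be used. The degrees of freedom of $N_h$ are the tangential components at the two endpoints of each edge. The value of a function in $N_h$ at a vertex of an element is determined by the three degrees of freedom there. The only term in \eqref{sys1} that couples $\delta_S$ with $\chi_S$ is $\sum_K\mu^{-1}(\delta_S,\chi_S)_{Q,K}$. Its matrix is positive definite and block-diagonal, with one block for each vertex of $\Tc^S$ in each subdomain. Hence $\delta_S$ can be eliminated by solving small local systems. The Schur complement is a nonsingular sparse system for $(\delta_P,z,z^*,\eta)$, whose matrix is the same in all time steps.

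\begin{remark}\label{rem:count}
Choose the element sizes comparable to the bounds in \ref{A1}--\ref{A3}, for example by local bisection. Let $d(x)=\operatorname{dist}(x,\Sigma)$. Since $|\{d<s\}|\le Cs$, we have $\int_\Om(h(h+d))^{-3/2}\,dx\le Ch^{-2}$. Therefore
\[
\dim Y_h\le Ch^{-2},\qquad \dim P_h\le C\big(h^{-2}+\kappa_{\min}^{-3}h^{-3}\big),
\]
where $\kappa_{\min}$ is the smallest value of $\kappa$. A time step consists of $O(h^{-3})$ local operations and one solve with $O(h^{-2}+\kappa_{\min}^{-3}h^{-3})$ unknowns. For $\kappa_{\min}\ge h^{-1/3}$, this is the size of a surface problem. By Lemma~\ref{lem:cfl}, we may take $\tau$ of order $h/\max c_S$.
\end{remark}

\section{Approximation on boundary concentrated meshes}

In this section we bound $e_h(v)$ and the approximation error in $X_h$. We use the following local stability result \cite[Theorem~3.1]{GN}, see also \cite{Zhang}. If $K\in\Tc^Y$ and $q\in Q_h|_K$ has zero mean, there exists $w\in W_h|_K$ with $w=0$ on $\partial K$, $\dvr w=q$, and $\|\nabla w\|_K\le C\|q\|_K$. Let $\tilde K$ be the union of the elements that touch $K$.

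\begin{lemma}\label{lem:fortin}
There exists a linear projection $I_h:H^1(\Om,\R^3)\to W_h$ that preserves zero values on $\Gamma_D$ and on $\Sigma$, such that $I_hv|_K$ depends only on $v|_{\tilde K}$ and
\begin{gather}
(\dvr(v-I_hv),q)=0\quad\forall q\in Q_h,\label{f1}\\
h_K^{-1}\|v-I_hv\|_K+\|\nabla(v-I_hv)\|_K\le Ch_K^{j}|v|_{j+1,\tilde K},\quad 0\le j\le m .\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
We start from the Scott--Zhang projection \cite{SZ} onto $W_h$. The nodes on $\overline\Gamma_D$ are assigned to faces in $\Gamma_D$, and the other nodes on $\Sigma$ to faces in $\Sigma$. On each face of $\Tc^Y$ we add a multiple of the cubic normal bubble, so that the flux of $v$ through the face is matched. The divergence of the error then has zero mean on each $K\in\Tc^Y$, and we remove its $L^2$-projection onto $Q_h$ by the local result above. Both corrections vanish if $v\in W_h$. The trace inequality and scaling give \eqref{f2} for $j=0$. For $j\ge1$, we apply this case to the difference between $v$ and its Lagrange interpolant.
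\end{proof}

Since $\lambda\dvr W_h\subset Q_h$, \eqref{f1} implies that
\begin{equation}\label{f3}
a(U,\xi-I_h\xi)=(2\mu\,\eps(U),\eps(\xi-I_h\xi))\quad\forall U\in W_h,\ \xi\in H^1(\Om,\R^3).
\end{equation}
The next lemma shows that a discrete solution of the homogeneous Lam\'e system has a small residual on balls that contain many elements.

\begin{lemma}\label{lem:interior}
There exists $c_0\in(0,1/4)$ with the following property. Let $B_r\subset B_{2r}\subset\Om_i$ be concentric balls of radii $r$ and $2r$, and let $h_K\le H\le c_0r$ for all $K\in\Tc^Y$ that meet $B_{2r}$. Let $U\in W_h$ satisfy $a(U,\xi)=0$ for all $\xi\in W_h$ supported in $\overline B_{2r}$. Then, for all $c\in\R$ and $\xi\in H^1_0(B_r,\R^3)$,
\[
|a(U,\xi)|\le C\Big(\frac Hr\Big)^kM\,\|\nabla\xi\|,\qquad M=\|\nabla U\|_{B_{2r}}+\|\lambda\dvr U-c\|_{B_{2r}} .
\]
\end{lemma}

\begin{proof}
By scaling, we may assume that $r=1$. For $1\le s\le2$, let
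\[
\delta(s)=\sup\{a(U,\xi):\xi\in H^1_0(B_s,\R^3),\ \|\nabla\xi\|=1\}.
\]
Since $(c,\dvr\xi)=0$, we have $\delta(s)\le CM$. We will prove that, for $t=s+1/(2k)\le2$,
\begin{equation}\label{iter}
\delta(s)\le CH^{1/2}A,\qquad A:=\delta(t)+H^{m-1}M .
\end{equation}
Since $m\ge k+1$, applying \eqref{iter} $2k$ times gives $\delta(1)\le CH^kM$, which is the assertion. Let $B^{j}$ be the concentric ball of radius $s+j(t-s)/7$, $0\le j\le7$. We choose $c_0$ so that $4H$ is less than the difference of two consecutive radii. Then every patch $\tilde K$ that meets $B^j$ is contained in $B^{j+1}$.

\emph{Step 1: comparison with an exact solution.} Let $\tilde\omega\in C_c^\infty(B^6)$ with $\tilde\omega=1$ on $B^5$, and define $F(\xi)=a(U,\tilde\omega\xi)$. We also have $F(\xi)=a(U,\tilde\omega\xi-I_h(\tilde\omega\xi))$. By \eqref{f2},
\[
\|F\|_{H^{-1}(\R^3)}\le C\delta(t),\qquad\|F\|_{H^{-2}(\R^3)}\le CH\delta(t).
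\]
Let $E$ be the Kelvin potential of $F$ for the coefficients of $\Om_i$, so that $a(E,\xi)=F(\xi)$ for $\xi\in H^1_0(B_2,\R^3)$. Its Fourier transform is
\[
\hat E(y)=|y|^{-2}\big(\mu^{-1}(I-P_y)+(\lambda+2\mu)^{-1}P_y\big)\hat F(y),\qquad P_y=|y|^{-2}\,yy^T .
\]
The symbols of $F\mapsto E$ and $F\mapsto\lambda\dvr E$ are bounded by $C|y|^{-2}$ and $C|y|^{-1}$, uniformly in $\lambda$. Both bounds are integrable on $|y|\le1$. On this set $|\hat F|\le C\|F\|_{H^{-2}(\R^3)}$, because $F$ is supported in $B_2$. Treating $|y|\le1$ and $|y|>1$ separately, we obtain
\begin{equation}\label{kelvin}
\|E\|_{1,B_2}+\|\lambda\dvr E\|_{B_2}\le C\delta(t),\qquad\|E\|_{B_2}\le CH\delta(t).
\end{equation}
The function $U^*=U-E$ solves the homogeneous Lam\'e system in $B^5$. There $\pi=(\lambda+\mu)\dvr U^*$ is harmonic and $\mu\Delta U^*=-\nabla\pi$. By \eqref{kelvin}, $\|\nabla U^*\|_{B^5}+\|\pi-c\|_{B^5}\le CM$. Interior regularity for the Laplacian gives $|U^*|_{m+1,B^4}+|\lambda\dvr U^*|_{m,B^4}\le CM$. Let $\vartheta=U^*-I_hU^*$. By \eqref{f1}, $\lambda\dvr\vartheta$ is the error of the $L^2$-projection of $\lambda\dvr U^*$ onto $Q_h$. Hence
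\begin{equation}\label{theta}
\|\vartheta\|_{1,B^3}+\|\lambda\dvr\vartheta\|_{B^3}\le CH^mM .
\end{equation}
Let $W=U-I_hU^*=E+\vartheta\in W_h$. It follows from \eqref{kelvin} and \eqref{theta} that
\begin{equation}\label{W1}
\|W\|_{1,B^3}+\|\lambda\dvr W\|_{B^3}\le CA,\qquad\|W\|_{B^3}\le CHA .
\end{equation}
For $\xi\in W_h$ supported in $B^3$ we have $a(U,\xi)=a(U^*,\xi)=0$, and therefore
\begin{equation}\label{W2}
|a(W,\xi)|=|a(\vartheta,\xi)|\le CHA\|\nabla\xi\| .
\end{equation}

\emph{Step 2: a local energy estimate.} Let $\omega\in C_c^\infty(B^2)$ with $\omega=1$ on $B^1$. On an element $K$, let $c_K$ be the value of $\omega^2$ at a point of $K$. Since $I_h$ is a projection, $(I-I_h)(\omega^2W)=(I-I_h)((\omega^2-c_K)W)$. By \eqref{f2} with $j=0$ and \eqref{W1},
\[
\|\nabla(I-I_h)(\omega^2W)\|\le C\big(H\|\nabla W\|_{B^3}+\|W\|_{B^3}\big)\le CHA .
\]
Together with \eqref{W2} and \eqref{f3}, this gives
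\[
|a(W,\omega^2W)|\le|a(W,I_h(\omega^2W))|+|(2\mu\,\eps(W),\eps((I-I_h)(\omega^2W)))|\le CHA^2 .
\]
By the product rule, $a(W,\omega^2W)$ differs from $2\mu\|\omega\,\eps(W)\|^2+\lambda\|\omega\dvr W\|^2$ by at most
\[
C\big(\|\nabla W\|_{B^3}+\|\lambda\dvr W\|_{B^3}\big)\|W\|_{B^3}\le CHA^2 .
\]
We conclude that $\|\eps(W)\|_{B^1}\le CH^{1/2}A$.

\emph{Step 3: the residual.} Let $\xi\in H^1_0(B^0,\R^3)$. Then $I_h\xi$ is supported in $B^1$. Since $U=U^*+W-\vartheta$ and $a(U^*,\xi)=0$, \eqref{f3} gives
\[
a(U,\xi)=(2\mu\,\eps(W),\eps(\xi-I_h\xi))+a(W,I_h\xi)-a(\vartheta,\xi).
\]
The three terms are bounded by $CH^{1/2}A\|\nabla\xi\|$, using Step 2, \eqref{W2}, and \eqref{theta}, respectively. This proves \eqref{iter}.
\end{proof}

We now fix a Whitney covering. For $L\ge4$, there exist points $x_j$, $j\ge1$, with $d(x_j)\ge Lh$ and radii $r_j=d(x_j)/4$, such that the balls $B(x_j,r_j/2)$ cover $\{d\ge Lh\}$ and the balls $B_j^*=B(x_j,2r_j)$ have bounded overlap. Let $B_j=B(x_j,r_j)$. There is an associated smooth partition of unity $\sum_{j\ge0}\omega_j=1$ on $\Om$, with
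\[
\operatorname{supp}\omega_0\subset\{d\le Lh\},\quad|\nabla\omega_0|\le C/h,\qquad\operatorname{supp}\omega_j\subset B_j,\quad|\nabla\omega_j|\le C/r_j\quad(j\ge1).
\]
Under \ref{A2} and \ref{A3}, the elements of $\Tc^Y$ and $\Tc^P$ that meet $B_j^*$ have diameter at most $H_j=C\sqrt{hr_j}$, with $C$ independent of $L$. We fix $L$ so large that $H_j\le c_0r_j$. The elements that meet $\{d\le Lh\}$ have diameter at most $Ch$.

\begin{theorem}\label{thm:trace}
If \ref{A2} holds, then for all $v\in V$ that belong to $H^{k+1}$ on each $\Om_i$,
\[
\|e_h(v)\|_a\le Ch^k|v|_{k+1}.
\]
\end{theorem}

\begin{proof}
Let $\zeta\in\Hc V$ with $\|\zeta\|_a=1$, and let $\zeta_h=R_h\zeta$. Then $\|\zeta_h\|_a\le1$, $a(\zeta,\cdot)$ vanishes on $V_0$, and $a(\zeta_h,\cdot)$ vanishes on $W_h\cap V_0$. Let $\vartheta=v-I_hv$. Since $I_hv\in Y_h+\Rc$,
\begin{equation}\label{dual}
a(e_h(v),\zeta)=a(v-R_hv,\zeta)=a(v,\zeta-\zeta_h)=a(\vartheta,\zeta-\zeta_h).
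\end{equation}
For $\xi\in H^1_0(\Om_i,\R^3)$, extended by zero, we have
\begin{align*}
(\lambda\dvr\zeta,\dvr\xi)&=-(2\mu\,\eps(\zeta),\eps(\xi)),\\
(\lambda\dvr\zeta_h,\dvr\xi)&=(\lambda\dvr\zeta_h,\dvr I_h\xi)=-(2\mu\,\eps(\zeta_h),\eps(I_h\xi)).
\end{align*}
The divergence from $H^1_0(\Om_i,\R^3)$ onto the functions in $L^2(\Om_i)$ with zero mean has a bounded right inverse \cite{Galdi}. Hence there exist functions $c$ and $c'$, constant on each $\Om_i$, such that
\begin{equation}\label{osc}
\|\lambda\dvr\zeta-c\|+\|\lambda\dvr\zeta_h-c'\|\le C .
\end{equation}
Let $S=2\mu\,\eps(\zeta-\zeta_h)+(\lambda\dvr(\zeta-\zeta_h)-c+c')I$, so that $\|S\|\le C$. By \eqref{f1}, $(\dvr\vartheta,c-c')=0$. For $j\ge1$, the function $\omega_j\vartheta$ belongs to $V_0$. Therefore
\begin{equation}\label{split}
a(\vartheta,\zeta-\zeta_h)=(\nabla\vartheta,S)=(\nabla(\omega_0\vartheta),S)-\sum_{j\ge1}a(\omega_j\vartheta,\zeta_h).
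\end{equation}
By \eqref{f2}, $\|\nabla(\omega_0\vartheta)\|\le Ch^k|v|_{k+1}$ and $\|\nabla(\omega_j\vartheta)\|\le CH_j^k|v|_{k+1,B_j^*}$. Let $M_j=\|\nabla\zeta_h\|_{B_j^*}+\|\lambda\dvr\zeta_h-c'\|_{B_j^*}$. Lemma~\ref{lem:interior} gives
\[
|a(\omega_j\vartheta,\zeta_h)|\le C\Big(\frac{H_j^2}{r_j}\Big)^kM_j|v|_{k+1,B_j^*}\le Ch^kM_j|v|_{k+1,B_j^*}.
\]
By Korn's inequality, \eqref{osc}, and the bounded overlap, $\sum_jM_j^2\le C$. The Cauchy--Schwarz inequality shows that \eqref{split} is bounded by $Ch^k|v|_{k+1}$. Since $e_h(v)\in\Hc V$, the assertion follows from \eqref{dual}.
\end{proof}

We turn to the potentials. For $\chi\in X$, define
\begin{equation}\label{best}
\varepsilon_h(\chi)^2=\min_{\xi\in X_h}\big(\|\chi-\xi\|_X^2+\ell_h(\xi,\xi)\big),
\end{equation}
and let $J_h\chi$ be the minimizer. The map $J_h$ is linear, $\varepsilon_h$ is a seminorm, $\varepsilon_h(\chi)\le\|\chi\|_X$, and $\|J_h\chi\|_X\le2\|\chi\|_X$. We also define
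\begin{equation}\label{Nk}
\mathcal N(\chi)=|\chi_P|_{k+1}+\|\chi_S\|_{k+1}+h^k\|\kappa^{2k}\nabla\Delta^k\chi_P\| .
\end{equation}

\begin{lemma}\label{lem:approx}
If $\Gamma_D=\emptyset$, assume that the elements of $\Tc^S$ are sufficiently small. Then, for all $\chi\in X$,
\begin{equation}\label{unconstr}
\varepsilon_h(\chi)\le C\inf_{\xi\in P_h\times N_h}\big(\|\chi-\xi\|_X+\ell_h(\xi,\xi)^{1/2}\big).
\end{equation}
If, in addition, \ref{A1} and \ref{A3} hold, then $\varepsilon_h(\chi)\le Ch^k\mathcal N(\chi)$.
\end{lemma}

\begin{proof}
The bound \eqref{unconstr} needs a proof only if $\Gamma_D=\emptyset$. A rigid motion $r=\alpha+\beta\times x$ equals $-\curl\psi_r$ with $\psi_r=\frac12(|x|^2\beta-\alpha\times x)$. Let $\xi_r\in P_h\times N_h$ have zero first component, and let its second component be the Lagrange interpolant of $\psi_r$. Then $\|\xi_r\|_X^2+\ell_h(\xi_r,\xi_r)\le C\|r\|^2$, and $\|G\xi_r-r\|\le\frac12\|r\|$ on a sufficiently fine mesh. Hence, for any $\xi\in P_h\times N_h$, there is a unique $r\in\Rc$ with $\xi-\xi_r\in X_h$. Since $G\chi$ is orthogonal to $\Rc$, it satisfies $\|r\|\le2\|G(\chi-\xi)\|$. This proves \eqref{unconstr}.

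We now take $\xi$ to be the Lagrange interpolant of $\chi$ in each subdomain, of degrees $2k$ and $k$. By \ref{A1} and \eqref{gap}, the shear part of \eqref{unconstr} is bounded by $Ch^k\|\chi_S\|_{k+1}$. Let $p=\chi_P$. On the elements of $\Tc^P$ that meet $\{d\le Lh\}$, the $H^1$ interpolation error is at most $Ch^k|p|_{k+1,K}$. Every other element is contained in some $B_j$. We apply interior regularity for $\Delta^k$ to the difference between $\nabla p$ and a polynomial of degree $k-1$. The Bramble--Hilbert lemma and scaling give
\[
|p|_{2k+1,B_j}\le C\big(r_j^{-k}|p|_{k+1,B_j^*}+\|\nabla\Delta^kp\|_{B_j^*}\big).
\]
By \ref{A3}, the $H^1$ interpolation error on the elements in $B_j$ is at most
\[
C\min\{H_j,\kappa h\}^{2k}|p|_{2k+1,B_j}\le C\big(h^k|p|_{k+1,B_j^*}+h^{2k}\|\kappa^{2k}\nabla\Delta^kp\|_{B_j^*}\big).
\]
Squaring and summing over $j$ completes the proof.
\end{proof}

\begin{remark}\label{rem:kappa}
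The factor $\kappa^{2k}$ in \eqref{Nk} is compensated by the slow spatial variation of the pressure waves. If $\dvr f=0$ in each $\Om_i$, then \eqref{pwave} gives $\kappa^{2k}\Delta^k\vp_P=c_S^{-2k}\partial_t^{2k}\vp_P$, so that
\[
\mathcal N(\vp)=|\vp_P|_{k+1}+\|\vp_S\|_{k+1}+h^k\|c_S^{-2k}\nabla\partial_t^{2k}\vp_P\| .
\]
\end{remark}

\section{Error estimates}

We first give an estimate for arbitrary meshes. Let
\[
\operatorname{Err}=\max_{0\le n\le N}\big(\|u_t(t_n)-v_h^n\|+|\vp(t_n)-\vp_h^n|_h\big).
\]
By Lemma~\ref{lem:mass}, this quantity controls the error in the potentials in the norm $\|\cdot\|_\La$.

\begin{theorem}\label{thm:error}
If \eqref{time-reg} and \ref{S1} hold, then $\operatorname{Err}\le C\mathcal B$, where
\begin{align*}
\mathcal B={}&\|\vp(0)-\vp_h^0\|_X+\ell_h(\vp_h^0,\vp_h^0)^{1/2}+\tau^2M_u\\
&+\int_0^T\big(\varepsilon_h(\vp)+\varepsilon_h(\vp_t)+\|e_h(u_t^\circ)\|_a+\|e_h(u_{tt}^\circ)\|_a\big)\,dt .
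\end{align*}
\end{theorem}

\begin{proof}
Let $v=u_t$ and $e=e_h(u_t^\circ)$, and define
\[
\theta^n=\vp_h^n-J_h\vp(t_n),\qquad y^n=v_h^n-v(t_n).
\]
By \eqref{exact}, $\rho\,\partial v=G\langle\vp\rangle+\langle f\rangle$. Subtracting this from the first equation in \eqref{cn} gives
\begin{equation}\label{err1}
\rho\,\partial y=G\bar\theta+g,\qquad g=GJ_h(\bar\vp-\langle\vp\rangle)+G\langle J_h\vp-\vp\rangle .
\end{equation}
We have $\partial\vp=\langle\vp_t\rangle=\La D\langle u_t^\circ\rangle$, and by \eqref{exact} the function $\langle u_t^\circ\rangle$ satisfies the assumptions of Lemma~\ref{lem:cons}. Since $G\chi$ is orthogonal to $\Rc$, this lemma gives
\[
m_h(\partial\vp,\chi)=(\langle e\rangle-\langle v\rangle,G\chi)+b_h(\langle e\rangle,\chi)\quad\forall\chi\in X_h .
\]
Combining this with \eqref{mminus} and the second equation in \eqref{cn}, we obtain
\begin{equation}\label{err2}
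m_h^-(\partial\theta,\chi)+(\bar y+\beta,G\chi)=-\alpha(\chi)\quad\forall\chi\in X_h,
\end{equation}
where
\begin{align*}
\alpha(\chi)&=m_h(\langle J_h\vp_t-\vp_t\rangle,\chi)+\ell_h(J_h\langle\vp_t\rangle,\chi)+b_h(\langle e\rangle,\chi),\\
\beta&=\bar v-\langle v\rangle+\langle e\rangle-\frac{\tau^2}{4\rho}(I-\Pi)GJ_h\langle\vp_t\rangle .
\end{align*}
We write $g_n$, $\alpha_n$, and $\beta_n$ for these quantities on $(t_n,t_{n+1})$, and we bound them in turn. By Lemma~\ref{lem:mass}, \eqref{best}, and \eqref{equiv},
\begin{equation}\label{alpha}
|\alpha_n(\chi)|\le C\big\langle\varepsilon_h(\vp_t)+\|e\|_a\big\rangle\,m_h^-(\chi,\chi)^{1/2}.
\end{equation}
The error of the trapezoidal rule is
\begin{equation}\label{trap}
\bar v-\langle v\rangle=\frac{\tau^2}{2}\int_0^1s(1-s)\,v_{tt}(t_n+s\tau)\,ds .
\end{equation}
The same formula for $\vp$ gives
\begin{equation}\label{g}
\tau\sum_n\|g_n\|\le C\tau^2\int_0^T\|\vp_{tt}\|_X\,dt+\int_0^T\varepsilon_h(\vp)\,dt\le C\mathcal B .
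\end{equation}
By \eqref{trap}, $\beta_n$ is a sum of three terms of the form $\int_0^1\varrho(s)F(t_n+s\tau)\,ds$, where $\varrho$ is a fixed bounded weight and $F$ is one of $\tau^2v_{tt}$, $e$, and $\tau^2\rho^{-1}(I-\Pi)GJ_h\vp_t$. The maximum and the total variation of such a sequence are bounded by $C\|F\|_{W^{1,1}(0,T;L^2)}$. Therefore
\begin{equation}\label{beta}
\max_n\|\beta_n\|+\sum_{n\ge1}\|\beta_n-\beta_{n-1}\|\le C\mathcal B .
\end{equation}

Let $\mathcal E_n^2=(\rho y^n,y^n)+m_h^-(\theta^n,\theta^n)$ and $\mathcal E=\max_n\mathcal E_n$. Taking $\chi=\bar\theta$ in \eqref{err2} and using \eqref{err1}, we obtain
\[
\tfrac12(\mathcal E_{n+1}^2-\mathcal E_n^2)=-\tau\alpha_n(\bar\theta)+\tau(g_n,\bar y+\beta_n)-(\rho\beta_n,y^{n+1}-y^n).
\]
Since $y^0=0$, summation by parts gives, for $1\le l\le N$,
\[
\sum_{n=0}^{l-1}(\rho\beta_n,y^{n+1}-y^n)=(\rho\beta_{l-1},y^l)-\sum_{n=1}^{l-1}(\rho(\beta_n-\beta_{n-1}),y^n).
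\]
With \eqref{alpha}, \eqref{g}, and \eqref{beta}, it follows that $\mathcal E^2\le\mathcal E_0^2+C\mathcal B\mathcal E+C\mathcal B^2$. Next, $\max_t\varepsilon_h(\vp(t))\le C\mathcal B$, because $\varepsilon_h$ is a seminorm. By \eqref{equiv} and Lemma~\ref{lem:mass}, this implies $\mathcal E_0\le C\mathcal B$, and hence $\mathcal E\le C\mathcal B$. Finally,
\[
|\vp(t_n)-\vp_h^n|_h\le C\varepsilon_h(\vp(t_n))+|\theta^n|_h\le C\mathcal B ,
\]
which completes the proof.
\end{proof}

In the two remaining results we take $\vp_h^0=J_h\vp(0)$, which is zero if $u_0=0$. The first two terms in $\mathcal B$ are then bounded by $C\varepsilon_h(\vp(0))$, and hence by the integral term. The first result allows the solution to be singular at edges, corners, and interface junctions.

\begin{corollary}\label{cor:conv}
Fix the material and assume \eqref{time-reg}. Consider any sequence of shape-regular meshes $\Tc^S$, $\Tc^P$, $\Tc^Y$ and time steps satisfying \ref{S1} with a fixed $\gamma$. If the maximal element diameters and $\tau$ tend to zero, then $\operatorname{Err}\to0$.
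\end{corollary}

\begin{proof}
Pairs that are smooth on each $\overline\Om_i$ are dense in the graph space of $G$. Indeed, $G$ is a first-order operator with constant coefficients and $\Om_i$ is Lipschitz, so we may localize, translate, and mollify. By \eqref{unconstr}, $\varepsilon_h(\chi)\to0$ for all $\chi\in X$. Also, $\|e_h(w)\|_a\le\|w-R_hw\|_a\to0$ for all $w\in V$. Since $\varepsilon_h(\chi)\le\|\chi\|_X$ and $\|e_h(w)\|_a\le\|w\|_a$, dominated convergence gives $\mathcal B\to0$.
\end{proof}

Combining Theorem~\ref{thm:error}, Theorem~\ref{thm:trace}, and Lemma~\ref{lem:approx}, we obtain the convergence rate.

\begin{theorem}\label{thm:rate}
Let \eqref{time-reg}, \ref{A1}--\ref{A3}, and \ref{S1} hold, with $h$ sufficiently small if $\Gamma_D=\emptyset$. There exists a constant $C$ independent of $h$, $\tau$, and $\lambda$ such that, whenever the right-hand side is finite,
\[
\operatorname{Err}\le Ch^k\int_0^T\big(\mathcal N(\vp)+\mathcal N(\vp_t)+|u_t|_{k+1}+|u_{tt}|_{k+1}\big)\,dt+C\tau^2M_u .
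\]
\end{theorem}

\begin{remark}
The method also provides the displacement on the free surface and the interfaces. Since $z_{\vp}=R_hu^\circ$, we have
\[
\|u^\circ(t_n)-z_{\vp_h^n}\|_{H^{1/2}(\partial\Om_i)}\le C\big(\|e_h(u^\circ(t_n))\|_a+|\vp(t_n)-\vp_h^n|_h\big),
\]
and both terms have been estimated above. We also note that the proofs of Theorems~\ref{thm:stab} and \ref{thm:error} apply without change in two dimensions, where $\vp_S$ is a scalar and $N_h$ is a Lagrange space.
\end{remark}

\section{Conclusion}

We presented finite element methods for piecewise homogeneous isotropic elastodynamics in three dimensions that approximate the pressure and shear potentials on unrelated meshes. A mass form written as a sum of squares makes them stable for traction-free, mixed, and transmission conditions, with a time step determined by the shear waves. Its consistency error involves only a trace, which allows for an auxiliary space with $O(h^{-2})$ unknowns. We proved convergence without spatial regularity, and error estimates of order $h^k+\tau^2$ with constants independent of $\lambda$.

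The local elimination of the shear unknowns was shown for $k=1$. For higher degrees the method as stated requires a solve with the shear mass matrix. The results concern the initial value problem and make no claim about eigenvalue approximation. Numerical experiments and fast solvers for the reduced system are not covered here.

\end{document}
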